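\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\N}{\mathbb{N}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\aT}{\mathfrak{a}_T}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title[Existence and classification of Stone space partitions]{Existence and classification of Stone space partitions indexed by a poset}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Apps proved that a countable poset indexes a complete semi-trim partition of a second countable Stone space iff it is $\omega$-complete, and that trim partitions indexed by a PO system are unique under finiteness and boundedness hypotheses. We remove the countability assumptions from the first result and the finiteness and boundedness hypotheses from the second. A poset or PO system of any cardinality indexes a complete semi-trim partition of a Stone space iff it has a \emph{skeleton}, an order-theoretic condition which for posets is strictly weaker than $\omega$-completeness. We classify all trim partitions of second countable Stone spaces by two counting invariants, and determine exactly when uniqueness holds. We also partition the Cantor set by a poset that is not $\omega$-complete, as sought by Apps, and show that such a poset has at least $\mathfrak d$ elements. Without semi-trimness, the existence problem is independent of ZFC for one explicit poset of size $\aleph_1$.
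\end{abstract}
\maketitle

\section{Introduction}

Partitions $\{X_p\mid p\in P\}$ of a topological space whose closure relations are prescribed by a poset $P$, in the sense that
\begin{equation}\label{eq:closure}
\overline{X_p}=\bigcup_{q\le p}X_q\quad\text{for all }p\in P,
\end{equation}
appear in the work of Ziegler~\cite{FZ} on topological model theory and, for finite $P$, in that of Pierce~\cite{Pierce} on spaces of finite type. Apps~\cite{Apps} developed their theory for infinite posets and PO systems. He introduced trim and semi-trim partitions, and showed that the former are the topological counterpart of Hanf's structure diagrams for primitive Boolean algebras~\cite{Hanf}.

Two of his results are our starting point; the terms used are recalled below. The \emph{existence theorem} \cite[Theorem~5.8]{Apps} concerns a countable $P$. Such a $P$ always indexes a trim partition of an $\omega$-Stone space, and it indexes a complete semi-trim partition of one iff $P$ is $\omega$-complete and $P^d$ is separated. The \emph{uniqueness theorem} \cite[Theorem~6.1]{Apps} says that a countable extended PO system $[P,L,f]$ determines its trim partition, provided that $L$ has a finite foundation and $\bigcup_{p\in L}X_p$ has compact closure.

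Uncountable index sets are obtained in~\cite{Apps,AppsPrim} by adjoining suprema to a countable one. The classification of non-compact primitive spaces in~\cite{AppsPrim} keeps the boundedness hypothesis, and an example in~\cite{AppsInv} shows that $[P,L,f]$ need not determine the space in general. Here we give necessary and sufficient conditions for both problems.

In Section~\ref{sec:defs} we define the \emph{skeletons} of $P$. Roughly, these are subsets $B$ such that increasing sequences in $B$ have suprema, and the other elements of $P$ can be reached from $B$ along continuous images of power sets. In Section~\ref{sec:exist} we prove:

\medskip
\paragraph{\textbf{Existence (Theorem~\ref{thm:exist})}}
Let $P$ be a poset or PO system of any cardinality. Some Stone space has a trim $P$-partition. Some Stone space has a complete semi-trim $P$-partition iff $P$ has a skeleton, and the skeletons are precisely the possible sets of types of trim sets.
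\medskip

In particular the condition of~\cite{Apps} remains sufficient for every $P$. It ceases to be necessary at cardinality $\aleph_1$ (Example~\ref{ex:plank}). In Section~\ref{sec:general} we drop semi-trimness and obtain:

\medskip
\paragraph{\textbf{General complete partitions (Theorems~\ref{thm:d}, \ref{thm:cantor} and~\ref{thm:indep})}}
If $P$ indexes a complete partition of an $\omega$-Stone space and $|P|<\mathfrak d$, then $P$ is $\omega$-complete. This fails for a poset of size $\aT\le 2^{\aleph_0}$, even for a semi-trim partition of the Cantor set. There is also a poset of size $\aleph_1$ for which ZFC does not decide whether any Stone space has a partition satisfying~(\ref{eq:closure}).
\medskip

Section~\ref{sec:unique} treats trim partitions of $\omega$-Stone spaces indexed by a PO system:

\medskip
\paragraph{\textbf{Classification and uniqueness (Theorems~\ref{thm:class} and~\ref{thm:unique})}}
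The function $p\mapsto|X_p|$ and the germ at infinity of the functions $p\mapsto|X_p-K|$, for $K$ compact and open, form a complete set of invariants. An explicit order condition on $L$ is necessary and sufficient for $[P,L,f]$ to have only one trim partition.

\subsection{Notation; poset definitions}

We follow the terminology of~\cite{Apps}. A \emph{Stone space} is a locally compact, totally disconnected Hausdorff space, and an \emph{$\omega$-Stone space} is a second countable one. A subset is \emph{bounded} if its closure is compact. The derived set of $Y$ is $Y'$.

A \emph{PO system} is a set $P$ with a transitive antisymmetric relation $<$, where $p<p$ is allowed. Put $P^d=\{p\mid p\nless p\}$. Write $p\le q$ for ``$p<q$ or $p=q$'', and $p\lneqq q$ for ``$p<q$ and $p\ne q$''. If $P$ is a poset, we put $P^d=\emptyset$ and read $<$ as $\le$. All index sets $P$ are non-empty.

For $Q\subseteq P$, the upper set generated by $Q$ is $Q_\uparrow$, and the set of minimal elements of $Q$ is $Q_{\min}$. A lower set $Q$ has a \emph{finite foundation} if $Q\subseteq F_\uparrow$ for some finite $F\subseteq Q$. We call $P$ \emph{$\omega$-complete} if each increasing sequence has a supremum, and call $P^d$ \emph{separated} if none of its elements is the supremum of a sequence $p_0\lneqq p_1\lneqq\cdots$.

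The \emph{dominating number} $\mathfrak d$ is the least number of compact sets needed to cover $\N^\N$, and $\aT$ is the least number of compact sets needed to partition it. Thus $\aleph_1\le\mathfrak d\le\aT\le2^{\aleph_0}$. Martin's axiom implies $\mathfrak d=2^{\aleph_0}$, while $\aT=\aleph_1<2^{\aleph_0}$ is also consistent; see~\cite{Blass,Brian,Miller}.

\section{Partitions and skeletons: definitions and examples}\label{sec:defs}

\subsection{Definitions}

\begin{defn}[Apps~\cite{Apps}]
Let $X_p$ $(p\in P)$ be disjoint non-empty subsets of a Stone space $W$. Put $X_Q=\bigcup_{p\in Q}X_p$ and $X=X_P$. The family is a \emph{$P$-partition} of $W$ if, for every $p$,
\[
\overline{X_p}\cap X=\bigcup_{q\le p}X_q\quad(P\text{ a poset}),\qquad
X_p'\cap X=\bigcup_{q<p}X_q\quad(P\text{ a PO system}).
\]
It is \emph{complete} if $X=W$. A \emph{$P$-homeomorphism} is a homeomorphism that matches up the parts with the same index.

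Put $T(A)=\{p\mid A\cap X_p\ne\emptyset\}$. A compact open set $A$ is \emph{$p$-trim}, or trim of \emph{type} $t(A)=p$, if $T(A)=\{p\}_\uparrow$ and, when $p\in P^d$, $|A\cap X_p|=1$. The set of types of trim sets is $\widehat P$. A point of $X_p$ is \emph{clean} if it has a $p$-trim neighbourhood. The partition is \emph{semi-trim} if:
\begin{description}
\item[ST1] the trim sets form a base for the topology of $W$;
\item[ST2] a point with a neighbourhood base of $p$-trim sets lies in $X_p$;
\item[ST3] for $p\in\widehat P$, the clean points of $X_p$ are dense in $X_p$.
\end{description}
It is \emph{trim} if in addition all points of $X$ are clean.
\end{defn}

The formula for PO systems implies the one for posets. Hence a partition for a PO system with $P^d=\emptyset$ is also one for the underlying poset, with the same trim sets, and constructions need only be made for PO systems. If $A$ is open then $T(A)$ is an upper set. It follows that a compact open subset of a $p$-trim set is $p$-trim whenever it meets $X_p$.

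\begin{defn}
Let $B\subseteq P$. A \emph{$B$-cube} on a set $I$ is a map $\phi$ from the power set of $I$ to $P$ such that:
\begin{description}
\item[C1] $\phi(F)\in B$ for finite $F$, and $\phi(F)\lneqq\phi(G)$ for finite sets $F\subsetneq G$;
\item[C2] if $S$ is infinite, then $\phi(S)=\sup_P\{\phi(F)\mid F\subseteq S\text{ finite}\}$ and $\phi(S)\notin P^d$.
\end{description}
The cube goes \emph{from} $\phi(\emptyset)$ \emph{to} $\phi(I)$. We call $B$ a \emph{skeleton} of $P$ if:
\begin{description}
\item[SK1] $B_\uparrow=P$;
\item[SK2] every sequence $b_0\lneqq b_1\lneqq\cdots$ in $B$ has a supremum in $P$, and this supremum is not in $P^d$;
\item[SK3] whenever $b\in B$, $q\in P-B$ and $b\le q$, there is a $B$-cube from $b$ to $q$.
\end{description}
\end{defn}

\begin{rem}\label{rem:cubes}
(a) $P$ is a skeleton of itself iff $P$ is $\omega$-complete and $P^d$ is separated.

(b) Suppose $B$ is countable and satisfies SK2. Then SK3 says just that $q$ is the supremum of a sequence $b=b_0\lneqq b_1\lneqq\cdots$ in $B$. Indeed, such a sequence gives a cube on $\N$ with $\phi(F)=b_{|F|}$. Conversely, the values of a cube from $b$ to $q$ on finite sets form a countable directed set with no greatest element, and we take a cofinal sequence in it. So for countable $B$ our conditions amount to those of the extension theorem \cite[Theorem~4.11]{Apps}.

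(c) In SK3 we may assume $|I|\le|P|$. For each value that $\phi$ takes on a finite set, choose one finite set giving that value, and restrict $\phi$ to subsets of the union of the chosen sets.
\end{rem}

\subsection{Examples}

Products are ordered coordinatewise.

\begin{example}\label{ex:plank}
Let $P=((\omega+1)\times(\omega_1+1))-\{(\omega,\omega_1)\}$, the poset underlying the deleted Tychonoff plank. The sequence $(n,\omega_1)$, $n<\omega$, has no upper bound, so $P$ is not $\omega$-complete. Nevertheless $B=(\omega+1)\times\omega_1$ is a skeleton. SK1 and SK2 are clear. Given $b=(m,\alpha)\le q=(n,\omega_1)$, put $\phi(\emptyset)=b$, and put $\phi(F)=(n,\alpha+\max F+|F|)$ for non-empty finite $F\subseteq\omega_1$. Every non-empty subset of $\{n\}\times\omega_1$ has a supremum in $P$, so $\phi$ extends to a cube from $b$ to $q$. By Theorem~\ref{thm:exist}, $P$ therefore indexes a complete semi-trim partition of a compact Stone space.
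\end{example}

\begin{example}
The cubes in SK3 cannot be replaced by chains or ideals. Form a chain $\Lambda$ from $\omega_2+1$ by replacing each ordinal of cofinality $\omega_1$ with a copy of the negative integers. Let $P=((\omega+1)\times\Lambda)-\{(\omega,\omega_2)\}$. The set $B_0=(\omega+1)\times(\Lambda-\{\omega_2\})$ satisfies SK1 and SK2. Each $q\notin B_0$ is the supremum of a chain in $B_0$ starting at any prescribed element of $B_0$ below $q$.

Suppose, however, that $P$ had a skeleton $B$. By SK2 some $(n,\omega_2)$ lies outside $B$, so some $B$-cube $\phi$ goes to it. There is a finite $F_0$ such that $\phi(F)=(n,\lambda_F)$ for all finite $F\supseteq F_0$, and the ordinals underlying these $\lambda_F$ form a cofinal subset of $\omega_2$. Choose increasing countable sets $S_\xi\supseteq F_0$ $(\xi<\omega_1)$ such that $S_{\xi+1}$ contributes an ordinal above all those contributed by $S_\xi$. For $S=\bigcup_\xi S_\xi$ these ordinals have a supremum of cofinality $\omega_1$, which they do not attain. Hence the supremum required by C2 does not exist.
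\end{example}

\section{Existence conditions}\label{sec:exist}

\subsection{Necessary conditions}

\begin{lem}\label{lem:sup}
Let $\{X_p\mid p\in P\}$ be a complete $P$-partition of a Stone space.

(i) If $D\subseteq P$, $p$ is an upper bound of $D$ and $X_p$ meets $\overline{X_D}$, then $p=\sup_PD$. If also $p\notin D$, then $p\notin P^d$.

(ii) Let $\mathscr A$ be a non-empty family of trim sets, directed by reverse inclusion. Then $D=\{t(A)\mid A\in\mathscr A\}$ has a supremum. If $D$ has no greatest element, this supremum is not in $P^d$.
\end{lem}

\begin{proof}
(i) If $r$ is an upper bound of $D$, then $\overline{X_D}\subseteq\overline{X_r}$, and so $p\le r$. If $P$ is a PO system and $p\notin D$, then $X_D$ lies in the closed set $X_p'$. So $X_p$ meets $X_p'$, and $p<p$.

(ii) The non-empty compact sets $A\cap\overline{X_D}$ $(A\in\mathscr A)$ have a common point, lying in $X_p$ say. Then $p\ge t(A)$ for all $A\in\mathscr A$, and (i) applies.
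\end{proof}

\begin{prop}\label{prop:nec}
For any complete semi-trim $P$-partition of a Stone space, $\widehat P$ is a skeleton of $P$.
\end{prop}

\begin{proof}
SK1 holds because a point of $X_q$ has a trim neighbourhood, whose type is at most $q$.

For SK2, let $b_0\lneqq b_1\lneqq\cdots$ lie in $\widehat P$. A $b_n$-trim set meets $X_{b_{n+1}}$, and so by ST3 it contains a $b_{n+1}$-trim set. We obtain trim sets $A_0\supseteq A_1\supseteq\cdots$ with $t(A_n)=b_n$, and apply Lemma~\ref{lem:sup}(ii).

For SK3, let $b\in\widehat P$ and $b\le q\notin\widehat P$. Choose a $b$-trim set $A_\emptyset$ and a point $w\in A_\emptyset\cap X_q$, and let $I$ be the set of trim neighbourhoods of $w$. For $A\in I$ we have $t(A)\lneqq q$, so $w\notin\overline{X_{t(A)}}$. By ST1 and recursion on $|F|$, we can therefore choose $A_F\in I$ for each non-empty finite $F\subseteq I$ such that
\[
A_F\subseteq\bigcap F\ \cap\ \bigcap_{G\subsetneq F}\bigl(A_G-\overline{X_{t(A_G)}}\bigr).
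\]
Then $\phi(F)=t(A_F)$ satisfies C1. For infinite $S\subseteq I$, Lemma~\ref{lem:sup}(ii) applied to $\{A_F\mid F\subseteq S\text{ finite}\}$ supplies a value $\phi(S)$ satisfying C2.

Finally, $q$ is an upper bound of the $t(A_F)$. If $r$ is another, then $X_r$ meets every $A_F$. These sets form a neighbourhood base of $w$, so $w\in\overline{X_r}$ and $q\le r$. Hence $\phi(I)=q$.
\end{proof}

\subsection{Construction of partitions}

Unravelling an order into a tree is a standard way to produce spaces with prescribed closure relations; compare \cite[Theorem~5.5]{Apps} and, for arbitrary cardinalities, \cite{BBLM}. A tree of height $\omega$ creates only suprema of sequences. To reach the rest of $P$ we replace each edge of the tree by a Cantor cube, and let the tree continue from the finite vertices of that cube only.

\begin{prop}\label{prop:construct}
Let $P$ be a PO system, and let $R\subseteq B\subseteq P$ with $R_\uparrow=P$.

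(i) If $B$ is a skeleton, then some Stone space $W$ has a complete semi-trim $P$-partition with $\widehat P=B$.

(ii) If $B=P$, then some Stone space $W$ has a trim $P$-partition.

In both cases $W$ has weight at most $|P|+\aleph_0$, is compact if $R$ is finite, and is second countable if $B$ is countable.
\end{prop}

\begin{proof}
We treat the two cases together.

\textbf{Step 1: the points.}
For $b\in B$ and $q>b$, choose a $B$-cube $\phi_{bq}$ on a set $I_{bq}$ such that
\[
b<\phi_{bq}(\emptyset),\qquad \phi_{bq}(I_{bq})=q,\qquad |I_{bq}|\le|P|.
\]
If $q\in B$, take $I_{bq}=\emptyset$. Otherwise take a cube $\psi$ from $b$ to $q$ on a set $I$ with $|I|\le|P|$, fix $i\in I$, and put $\phi_{bq}(S)=\psi(S\cup\{i\})$ for $S\subseteq I_{bq}=I-\{i\}$.

We define recursively certain finite sets $s$ of formal symbols, called \emph{nodes}, with labels $\pi(s)\in B$. For each $b\in R$ the \emph{root} $\{\langle b\rangle\}$ is a node with label $b$. An \emph{edge} at a node $s$ with label $b$ is a pair $e=(q,n)$ with $q>b$ and $n\in\N$; if $B$ is countable we also require $q\in B$. For such an edge and $S\subseteq I_{bq}$, put
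\[
s[e,S]=s\cup\{\langle s,e\rangle\}\cup\{\langle s,e,i\rangle\mid i\in S\},\qquad \pi(s[e,S])=\phi_{bq}(S).
\]
This set is a node if $S$ is finite. A \emph{branch} is the union of an infinite sequence of nodes $s_0,s_1,\ldots$, where $s_0$ is a root and $s_{k+1}=s_k[e_k,S_k]$.

Let $W$ consist of the roots, all the sets $s[e,S]$, and the branches. Each $z\in W$ is built from a root $s_0$ by a unique finite or infinite sequence of steps $s_{k+1}=s_k[e_k,S_k]$, in which only a final $S_k$ can be infinite.

It remains to label the branches. Along a branch, $\pi(s_0)<\pi(s_1)<\cdots$. If this sequence is eventually equal to $p$, then $p<p$, and we give the branch the label $p$. Otherwise, in case~(i) we label it $\sup_k\pi(s_k)$, which by SK2 exists and is not in $P^d$; in case~(ii) we leave it unlabelled. Let $X_p$ be the set of points with label $p$.

\textbf{Step 2: the topology.}
Let $\Sigma$ be the set of all symbols used. Then $|\Sigma|\le|P|+\aleph_0$, and $\Sigma$ is countable if $B$ is. We give $W$ its topology as a subspace of $2^\Sigma$. We claim that $z\subseteq\Sigma$ belongs to $W\cup\{\emptyset\}$ iff:
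\begin{itemize}
\item[(a)] $z$ contains at most one symbol $\langle b\rangle$, and for each $s$ at most one symbol $\langle s,e\rangle$;
\item[(b)] if $\langle s,e,i\rangle\in z$, then $\langle s,e\rangle\in z$;
\item[(c)] if $\langle s,e\rangle\in z$, then $s\subseteq z$; and if moreover $s=s'[e',F]$, then $\langle s',e',i\rangle\notin z$ for $i\notin F$.
\end{itemize}
These conditions are clearly necessary. A non-empty $z$ satisfying them includes a unique root $s_0$. Given a node $s_k\subseteq z$, stop if $z$ has no symbol $\langle s_k,e\rangle$. Otherwise this $e$ is unique; put $S=\{i\mid\langle s_k,e,i\rangle\in z\}$ and $s_{k+1}=s_k[e,S]$, and stop if $S$ is infinite. By (a), (c) and induction on the number of steps in $s$, if $\langle s,e\rangle\in z$ then $s$ is one of the $s_k$. With (b), this gives $z=\bigcup_ks_k\in W$.

Each of (a)--(c) is a conjunction of conditions on two coordinates, so $W\cup\{\emptyset\}$ is closed in $2^\Sigma$. Thus $W$ is the disjoint union of the compact open sets $\{z\in W\mid\langle b\rangle\in z\}$ for $b\in R$. It is therefore a Stone space, and the final assertions of the Proposition hold.

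\textbf{Step 3: properties of the labels.}
The nodes included in a point $z$ are its root and the sets $s_k[e_k,F]$ with $F\subseteq S_k$ finite. From this, C1, C2 and the choice of $\phi_{bq}$ we obtain:
\begin{itemize}
\item[(1)] the nodes included in $z$ form a directed family with union $z$, and if $z$ is labelled then $\pi(z)$ is the supremum of their labels;
\item[(2)] if $s$ is a node, $z$ is labelled and $s\subsetneq z$, then $\pi(s)<\pi(z)$;
\item[(3)] if $\pi(z)\in P^d$, then $z$ is a node.
\end{itemize}
For a node $s$ and a finite $G\subseteq\Sigma-s$, let $N(s,G)=\{z\in W\mid s\subseteq z,\ z\cap G=\emptyset\}$. These sets are compact and open, and by (1) they form a base. We claim:
\begin{itemize}
\item[(4)] if $q>\pi(s)$, then $N(s,G)$ contains infinitely many points of $X_q$, which can be taken to be nodes if $q\in B$.
\end{itemize}
Let $b=\pi(s)$. If the pairs $e_n=(q,n)$ are edges at $s$, put $z_n=s[e_n,I_{bq}]$. If not, we are in case~(i), $B$ is countable and $q\notin B$. By Remark~\ref{rem:cubes}(b), $q$ is then the supremum of a sequence $b\lneqq b_1\lneqq b_2\lneqq\cdots$ in $B$. Let $z_n$ be the branch that leaves $s$ along $e_n=(b_1,n)$ and continues along $(b_2,0),(b_3,0),\ldots$.

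Either way $z_n\in X_q$. Every symbol in $z_n-s$ begins either with $s,e_n$ or with a node containing $\langle s,e_n\rangle$. By (a), the non-empty sets $z_n-s$ are therefore pairwise disjoint. So all but finitely many of them miss $G$, which proves~(4).

\textbf{Step 4: we have a $P$-partition.}
Each $X_q$ is non-empty, by (4) and $R_\uparrow=P$. Let $z\in X_p$. If $p<q$, then any basic neighbourhood $N(s,G)$ of $z$ has $\pi(s)\le p<q$, so $z\in X_q'$ by (4). If $p\nleqslant q$, then by (1) some node $s\subseteq z$ has $\pi(s)\nleqslant q$, and $N(s,\emptyset)$ misses $X_q$ by (2). If $p=q\in P^d$, then $z$ is a node by (3), and $N(z,\emptyset)\cap X_q=\{z\}$ by (2). Hence $z\in X_q'$ iff $p<q$.

\textbf{Step 5: it is semi-trim.}
By (2) and (4), $N(s,G)$ is $\pi(s)$-trim. This gives ST1 and shows that nodes are clean. Every element of $B$ labels a node, so $B\subseteq\widehat P$. Conversely, a $p$-trim set contains a basic set $N(s,G)$ meeting $X_p$, and then $p=\pi(s)\in B$. So $\widehat P=B$.

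If $p\in B$ and $N(s,G)$ meets $X_p$, then either $p=\pi(s)$ or (4) applies. So $N(s,G)$ contains a node with label $p$, which gives ST3.

For ST2, let $z$ have a neighbourhood base of $p$-trim sets. Choose a basic neighbourhood $N(s_*,G)$ of $z$ inside a $p$-trim set. For any node $s$ with $s_*\subseteq s\subseteq z$ we have $s\in N(s_*,G)$, so $\pi(s)\ge p$. Also $N(s,\emptyset)$ contains a $p$-trim set, so $\pi(s)\le p$. Thus all these nodes have label $p$, and hence $z$ is labelled, with label $p$.

In case~(i) all points are labelled, so the partition is complete. In case~(ii) every $I_{bq}$ is empty, so each labelled point includes a node with the same label and is therefore clean.
\end{proof}

\subsection{Existence results}

\begin{thm}\label{thm:exist}
Let $P$ be a poset or PO system of any cardinality.

(i) There is a Stone space with a trim $P$-partition.

(ii) For $B\subseteq P$, there is a Stone space with a complete semi-trim $P$-partition such that $\widehat P=B$ iff $B$ is a skeleton of $P$.

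(iii) These spaces can be taken to have weight at most $|P|+\aleph_0$. They can be taken compact iff $P$ has a finite foundation, and in (ii) second countable iff $B$ is countable. These requirements can be met simultaneously.
\end{thm}

\begin{proof}
Parts (i) and (ii) follow from Propositions~\ref{prop:nec} and~\ref{prop:construct}, with $R=B$. If $P$ has a finite foundation, then by SK1 we can take $R$ finite. Conversely, a compact space is covered by finitely many trim sets, whose types generate $P$ as an upper set. An $\omega$-Stone space has only countably many compact open sets, so its $\widehat P$ is countable.
\end{proof}

By Remark~\ref{rem:cubes}(a), the condition of~\cite{Apps} retains an exact meaning in all cardinalities:

\begin{cor}\label{cor:full}
A poset or PO system $P$ indexes a complete semi-trim partition of a Stone space with $\widehat P=P$ iff $P$ is $\omega$-complete and $P^d$ is separated.
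\end{cor}

\section{General complete partitions and the Cantor set}\label{sec:general}

Apps showed that a countable $P$ indexing a complete partition of an $\omega$-Stone space is $\omega$-complete \cite[Theorem~5.1(ii)]{Apps}. We extend this with a scheme of the kind used in proofs of Hurewicz's theorem (see~\cite{Kechris}). For $s\in\N^{<\omega}$ and $k\in\N$, we write $|s|$ for the length of $s$ and $sk$ for $s$ followed by $k$.

\begin{thm}\label{thm:d}
Let $P$ be a poset or PO system with $|P|<\mathfrak d$. If an $\omega$-Stone space has a complete $P$-partition, then $P$ is $\omega$-complete and $P^d$ is separated.
\end{thm}

\begin{proof}
Let $D=\{q_0\lneqq q_1\lneqq\cdots\}$. We choose compact open sets $U_s$ and points $x_s\in U_s\cap X_{q_{|s|}}$ for $s\in\N^{<\omega}$, starting with any suitable $U_\emptyset$ and $x_\emptyset$. Given $U_s$ and $x_s$, let $U_{s0}\supseteq U_{s1}\supseteq\cdots$ be a neighbourhood base of $x_s$ consisting of compact open subsets of $U_s$. Each $U_{sk}$ meets $X_{q_{|s|+1}}$, so we can choose $x_{sk}$. By compactness, for every $g\in\N^\N$ there is a point $y_g\in\overline{X_D}\cap\bigcap_nU_{g|n}$.

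Suppose $p$ is not an upper bound of $D$, say $p\ngeqslant q_m$. For $|s|\ge m$ we have $x_s\notin\overline{X_p}$, so $U_{sk}$ meets $X_p$ for only finitely many $k$. Hence the functions $g$ with $y_g\in X_p$ and a given $g|m$ are branches of a finitely branching tree. So $\{g\mid y_g\in X_p\}$ is covered by countably many compact sets.

As $|P|\cdot\aleph_0<\mathfrak d$, some $y_g$ lies in $X_p$ for an upper bound $p$ of $D$. Now apply Lemma~\ref{lem:sup}(i).
\end{proof}

For countable $P$, Theorems~\ref{thm:exist} and~\ref{thm:d} show that $P$ has a skeleton iff it is $\omega$-complete with $P^d$ separated. So we recover the criterion of~\cite{Apps}. They also extend part~(iv) of \cite[Theorem~5.8]{Apps}, which omits semi-trimness, from posets to PO systems.

The purpose of \cite[Question~4.17]{Apps} is to find a complete partition of an $\omega$-Stone space whose index poset is not $\omega$-complete. Such partitions exist.

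\begin{thm}\label{thm:cantor}
There is a poset $P$ of size $\aT$, containing an increasing sequence with no upper bound, such that the Cantor set has a complete semi-trim $P$-partition.
\end{thm}

\begin{proof}
The unbounded functions form a dense $G_\delta$ subset of $\N^\N$ with dense complement. By the Alexandrov--Urysohn theorem \cite[Theorem~7.7]{Kechris}, a dense $G_\delta$ set with dense complement in a non-empty zero-dimensional Polish space is homeomorphic to $\N^\N$. So the unbounded functions can be partitioned into non-empty compact sets $K_\alpha$ $(\alpha<\aT)$.

Let $B=\N^{<\omega}$, ordered by extension, and let $P=B\cup\{q_n\mid n\in\N\}\cup\{r_\alpha\mid\alpha<\aT\}$. The further relations are: $q_m\le q_n$ if $m\le n$; $s\le q_n$ if all entries of $s$ are at most $n$; and $s\le r_\alpha$ if $s$ is an initial segment of a member of $K_\alpha$. The sequence $(q_n)$ has no upper bound.

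A strictly increasing sequence in $B$ determines some $g\in\N^\N$. If $g$ is bounded, the upper bounds of the sequence are the $q_n$ with $n\ge\max g$, since the $K_\alpha$ are closed. Otherwise its only upper bound is the $r_\alpha$ with $g\in K_\alpha$. So SK2 holds. Any $s\le q_n$ extends to a function with maximum $n$, and any $s\le r_\alpha$ extends to a member of $K_\alpha$. So SK3 holds by Remark~\ref{rem:cubes}(b).

Thus $B$ is a countable skeleton, and it contains the least element of $P$. Apply Theorem~\ref{thm:exist}, regarding $P$ as a PO system with $P^d=\emptyset$. The resulting compact $\omega$-Stone space has no isolated points, and so is the Cantor set.
\end{proof}

It would be natural to seek a version of Theorem~\ref{thm:exist}(ii) for all complete partitions. The next Theorem shows that the answer would depend on the model of set theory. Part~(ii) is close to a theorem of Gruenhage~\cite{Gruenhage}: if the real line is not a union of $\aleph_1$ nowhere dense sets, then no \v Cech-complete space can be partitioned into $\aleph_1$ closed nowhere dense sets. We give a direct proof, which uses only the weaker hypothesis $\mathfrak d>\aleph_1$.

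\begin{thm}\label{thm:indep}
Let $P$ be the poset with underlying set $\omega_1$ in which the finite ordinals have their usual order and no other distinct elements are comparable.

(i) If $\aT=\aleph_1$, then the Cantor set has a complete $P$-partition.

(ii) If $\mathfrak d>\aleph_1$, then no Stone space has a complete $P$-partition.

In particular, the existence of a Stone space with a complete $P$-partition is independent of ZFC.
\end{thm}

\begin{proof}
(i) The chain $\omega+1$ has $\omega$ as a skeleton. As above, we obtain a complete semi-trim partition $\{Y_n\mid n\le\omega\}$ of the Cantor set, in which every trim set has finite type. Then $Y_\omega$ is a dense $G_\delta$ set with dense complement, and so is homeomorphic to $\N^\N$. Partition it into $\aleph_1$ compact sets, and keep the other $Y_n$.

(ii) Suppose $\{X_\xi\mid\xi<\omega_1\}$ is a complete $P$-partition. Choose a compact open set $A$ meeting $X_0$, and put $C=A\cap\overline{\bigcup_{n<\omega}X_n}$ and $H_\xi=C\cap\overline{X_\xi}$. We work in the compact space $C$. Each non-empty open subset of $C$ meets $X_n$ for all large finite $n$, so every $H_\xi$ is nowhere dense. The $H_\xi$ cover $C$, and those with $\xi$ infinite are pairwise disjoint.

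We claim that each non-empty clopen $U\subseteq C$ contains a decreasing sequence of non-empty clopen sets whose intersection lies in a single $H_\alpha$, with $\alpha$ infinite. Choose clopen sets $V_\xi$ recursively, keeping $Z_\xi=U\cap\bigcap_{\eta<\xi}V_\eta$ non-empty: if $Z_\xi\nsubseteq H_\xi$, let $V_\xi$ meet $Z_\xi$ and miss $H_\xi$. Compactness takes care of limit stages. As the $H_\xi$ cover $C$, the recursion must stop at some $\alpha<\omega_1$, with $Z_\alpha\subseteq H_\alpha$. Here $\alpha$ is infinite, since $Z_n$ is open for finite $n$. Enumerating $\alpha$ gives the claim.

Now define non-empty clopen sets $U_s$ for $s\in\N^{<\omega}$, with $U_\emptyset=C$. Given $U_s$, take $V_{s,0}\supseteq V_{s,1}\supseteq\cdots$ inside $U_s$ as in the claim, with intersection contained in $H_{\alpha(s)}$. Choose
\[
U_{sk}\subseteq V_{s,k}-(H_{\alpha(s)}\cup H_{|s|}).
\]
Let $\alpha$ be infinite. For each $s$, only finitely many $U_{sk}$ meet $H_\alpha$: this holds by construction if $\alpha=\alpha(s)$, and by compactness otherwise. So
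\[
K_\alpha=\{g\in\N^\N\mid U_{g|n}\cap H_\alpha\ne\emptyset\text{ for all }n\}
\]
is compact. For any $g$, a point of $\bigcap_nU_{g|n}$ lies in no $H_n$ with $n$ finite, so $g$ belongs to some $K_\alpha$. Hence $\mathfrak d=\aleph_1$.

The hypothesis of (i) follows from CH, and that of (ii) from MA${}+\neg$CH.
\end{proof}

\section{Classification and uniqueness conditions}\label{sec:unique}

In this section $P$ is a countable PO system, and partitions are trim $P$-partitions of $\omega$-Stone spaces. We use two results of Apps:
\begin{description}
\item[A1] every compact open set is a finite disjoint union of trim sets \cite[Proposition~3.2]{Apps};
\item[A2] any two $p$-trim sets, in the same or different partitions, are $P$-homeomorphic \cite[Theorem~3.5]{Apps}.
\end{description}

\subsection{A complete set of invariants}

\begin{defn}
Let $\{X_p\mid p\in P\}$ be a trim partition of $W$, and let $U\subseteq W$ be clopen. Its \emph{counting function} $\nu_U\colon P\to\N\cup\{\infty\}$ is given by $\nu_U(p)=|U\cap X_p|$, all infinite values being written $\infty$. Its \emph{germ at infinity} is
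\[
\G(U)=\{g\colon P\to\N\cup\{\infty\}\mid g\ge\nu_{U-K}\text{ for some compact open }K\subseteq U\}.
\]
\end{defn}

Removing a compact open set from $U$ does not change $\G(U)$. Since $X_p\subseteq X_q'$ for $p<q$, we have:
\begin{equation}\label{eq:inf}
\text{if }\nu_U(p)>0\text{ and }p<q,\text{ then }\nu_U(q)=\infty.
\end{equation}
In particular every $p$-trim set has the same counting function $\delta_p$. Its value at $q$ is $\infty$ if $p<q$, is $1$ if $q=p\in P^d$, and is $0$ otherwise. Also, finitely many distinct points of $U\cap X$ have disjoint trim neighbourhoods in $U$ of the corresponding types, since they are clean.

\begin{lem}\label{lem:step}
Let $\{X_p\}$ and $\{Y_p\}$ be trim $P$-partitions of $W$ and $Z$. Let $U\subseteq W$ and $V\subseteq Z$ be clopen, with $\nu_U=\nu_V$ and $\G(U)=\G(V)$. If $A\subseteq U$ is $r$-trim, then there is an $r$-trim $D\subseteq V$ with $\nu_{V-D}=\nu_{U-A}$.
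\end{lem}

\begin{proof}
Put $g=\nu_{U-A}$. For any $r$-trim $D\subseteq V$, the functions $\nu_{V-D}$ and $g$ agree outside $\{r\}_\uparrow$.

Suppose first that $g(r)>0$. Then $\nu_V(r)\ge2$; let $D$ be one of two disjoint $r$-trim subsets of $V$. By~(\ref{eq:inf}), both $\nu_{V-D}$ and $g$ are infinite at every $p>r$. If $r\in P^d$, both take the value $\nu_U(r)-1$ at $r$. So they are equal. From now on assume that $g(r)=0$.

\textbf{Step 1.} We find an $r$-trim $D_0\subseteq V$ with $\nu_{V-D_0}\le g$.

If $u\in T(V)=T(U)$ and $u\ngeqslant r$, then $g(u)>0$. By~(\ref{eq:inf}) and $g(r)=0$, it follows that $r$ is minimal in $T(V)$. As $g\in\G(U)=\G(V)$, there is a compact open $K\subseteq V$ with $\nu_{V-K}\le g$, and then $V\cap Y_r\subseteq K$. Split $K$ into trim pieces by A1, and let $D_0$ be the union of those whose type is at least $r$. By minimality, a piece meeting $Y_r$ has type $r$. So $\nu_{D_0}(r)=\nu_V(r)=\nu_U(r)=\nu_A(r)$, and $D_0$ is $r$-trim.

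Let $p\ge r$. If $K-D_0$ misses $Y_p$, then $\nu_{V-D_0}(p)=\nu_{V-K}(p)\le g(p)$. Otherwise $p\ge u$ for the type $u\ngeqslant r$ of some piece. Then $u\lneqq p$ and $g(u)>0$, so $g(p)=\infty$. Hence $h=\nu_{V-D_0}$ satisfies $h\le g$.

\textbf{Step 2.} We make up the difference by removing finitely many trim sets from $D_0$.

As $h\in\G(V)=\G(U-A)$, there is a compact open $C\subseteq U-A$ with $\nu_{U-A-C}\le h$. Thus $h\le g\le h+\nu_C$. By A1, $M=T(C)_{\min}$ is finite, $T(C)=M_\uparrow$, and $\nu_C$ is finite on $M\cap P^d$. For $u\in M$ we choose $n_u\in\N$ with
\[
h(u)+n_u\delta_u(u)=g(u),
\]
where $0\cdot\infty=0$, as follows. If $h(u)=g(u)$, put $n_u=0$. Otherwise $h(u)$ is finite. If then $u\in P^d$, the value $g(u)\le h(u)+\nu_C(u)$ is finite, and we put $n_u=g(u)-h(u)$. If $u\notin P^d$, then $g(u)=\infty$ by~(\ref{eq:inf}), and we put $n_u=1$.

If $n_u>0$ then $r\lneqq u$, because $h$ and $g$ agree at $r$ and outside $\{r\}_\uparrow$. So $D_0\cap Y_u$ is infinite. Remove from $D_0$ a disjoint family of trim sets, $n_u$ of type $u$ for each $u\in M$, and call the result $D$. No point of $Y_r$ has been removed, so $D$ is $r$-trim, and
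\[
\nu_{V-D}=h+\sum_{u\in M}n_u\delta_u.
\]
Outside $T(C)$ this function equals $h$, which equals $g$ there. On the antichain $M$ it equals $g$, by the choice of the $n_u$, and it is positive. On the rest of $T(C)$ both functions are therefore infinite, by~(\ref{eq:inf}).
\end{proof}

For each $p\in P$ fix a $p$-trim set $C_p$ with its induced partition; one exists by Theorem~\ref{thm:exist}. If $(p_k)$ is a finite or infinite sequence with $\{p_k\}_\uparrow=P$, then the topological sum $\bigsqcup_kC_{p_k}$ has a trim $P$-partition, since the defining conditions are local and each part is non-empty.

\begin{thm}\label{thm:class}
Let $P$ be a countable PO system.

(i) Trim $P$-partitions of $\omega$-Stone spaces $W$ and $Z$ are $P$-homeomorphic iff $\nu_W=\nu_Z$ and $\G(W)=\G(Z)$.

(ii) The pairs $(\nu_W,\G(W))$ that occur are exactly those of the form
\[
\Bigl(\sum_k\delta_{p_k},\ \Bigl\{g\Bigm| g\ge\sum_{k\ge n}\delta_{p_k}\text{ for some }n\Bigr\}\Bigr),
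\]
where $(p_k)$ is a finite or infinite sequence with $\{p_k\}_\uparrow=P$.
\end{thm}

\begin{proof}
(i) Necessity is clear. For sufficiency, list the compact open subsets of $W$ and of $Z$ in a single sequence. We remove matching trim sets from $W$ and $Z$, finitely many at each stage, so that the remainders $U$ and $V$ always satisfy $\nu_U=\nu_V$. They automatically satisfy $\G(U)=\G(V)$.

If the next listed set is $E\subseteq W$, split $E\cap U$ into trim sets by A1, and apply Lemma~\ref{lem:step} to each in turn. If it lies in $Z$, reverse the roles. This yields partitions $W=\bigsqcup_kA_k$ and $Z=\bigsqcup_kD_k$ into trim sets with $t(A_k)=t(D_k)$. The $P$-homeomorphisms $A_k\to D_k$ given by A2 combine to form one from $W$ to $Z$.

(ii) The displayed pair belongs to $\bigsqcup_kC_{p_k}$, and by A1 and A2 every trim partition has this form.
\end{proof}

A primitive $\omega$-Stone space $W$ has a canonical trim partition, indexed by its structure diagram $\mathscr S(W)$ and defined purely in terms of the topology~\cite[Section~3]{AppsPrim}. Applying the Theorem to it extends the classification of bounded primitive spaces in~\cite{AppsPrim} to all primitive $\omega$-Stone spaces, and so to all countable primitive Boolean rings.

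\begin{cor}
Primitive $\omega$-Stone spaces $W$ and $Z$ are homeomorphic iff some isomorphism $\mathscr S(W)\to\mathscr S(Z)$ carries $\nu_W$ to $\nu_Z$ and $\G(W)$ to $\G(Z)$.
\end{cor}

\begin{example}
The germ records more than which sets $X_Q$ are bounded. Let $P=P^d=\{0,a_0,a_1,\ldots\}$, the only relations being $0<a_n$. For $m\colon\N\to\{1,2\}$, let $W_m$ be the sum of $C_0$ and $m(n)$ copies of the one-point space $C_{a_n}$ for each $n$. All the $W_m$ have the same counting function, and in each of them $X_Q$ is bounded iff $Q$ is finite. But $W_m$ and $W_{m'}$ are $P$-homeomorphic iff $m$ and $m'$ eventually agree. So there are $2^{\aleph_0}$ classes.
\end{example}

\subsection{Uniqueness results}

As in~\cite{Apps}, an \emph{extended PO system} $[P,L,f]$ consists of a PO system $P$, a lower subset $L$ such that $\{q\mid q\le p\}$ has a finite foundation for each $p\in L$, and a function $f$ from $L_{\min}\cap P^d$ to the positive integers. In a \emph{$[P,L,f]$-partition}, $X_p$ is bounded iff $p\in L$, and $|X_p|=f(p)$ for $p\in L_{\min}\cap P^d$. For finite $F\subseteq L_{\min}$, we define the lower set
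\[
L(F)=\{p\in L\mid\text{every minimal element }m\le p\text{ lies in }F\}.
\]

\begin{thm}\label{thm:unique}
Let $[P,L,f]$ be any countable extended PO system, and consider trim $[P,L,f]$-partitions of $\omega$-Stone spaces up to $P$-homeomorphism.

(i) There is exactly one in which $X_{L(F)}$ is bounded for every finite $F\subseteq L_{\min}$.

(ii) There is no other iff the following holds: for every finite $F\subseteq L_{\min}$ and every infinite $E\subseteq L(F)$, some element of $L$ lies above infinitely many members of $E$.
\end{thm}

\begin{proof}
In $\bigsqcup_kC_{p_k}$, and for a lower set $Q$, the set $X_Q$ is bounded iff $p_k\in Q$ for only finitely many $k$. Likewise $X_p$ is bounded iff $p_k\le p$ for only finitely many $k$.

(i) Let $W_0$ have infinitely many summands of each type in $P-L$, $f(p)$ summands of each type $p\in L_{\min}\cap P^d$, and one of each remaining type in $L_{\min}$. Each element of $L$ lies above at least one, and only finitely many, minimal elements. So $W_0$ has a trim $[P,L,f]$-partition in which every $X_{L(F)}$ is bounded.

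Now let $W$ have any such partition. Its counting function $\nu$ equals $f$ on $L_{\min}\cap P^d$. It is infinite elsewhere, by~(\ref{eq:inf}) on $L$ and by unboundedness off $L$. Let $g_F$ be $0$ on $L(F)$ and equal to $\nu$ elsewhere. As $X_{L(F)}$ is bounded, $g_F\in\G(W)$.

Conversely, let $K$ be compact and open. Then $F=T(K)\cap L_{\min}$ is finite by A1, and we claim that $\nu_{W-K}\ge g_F$. If $p\notin L$, then $X_p$ is unbounded, so $\nu_{W-K}(p)=\infty$. If $p\in L-L(F)$, choose a minimal $m\le p$ outside $F$. Then $X_m\subseteq W-K$, so $\nu_{W-K}(p)=\nu(p)$, directly if $p=m$ and by~(\ref{eq:inf}) otherwise.

Thus $\G(W)=\{g\mid g\ge g_F\text{ for some }F\}$ depends only on $[P,L,f]$, and Theorem~\ref{thm:class} applies.

(ii) Suppose there is another partition, of $\bigsqcup_kC_{p_k}$ say. By (i), there is an $F$ with $p_k\in L(F)$ for infinitely many $k$. For each $p\in L$ only finitely many $k$ satisfy $p_k\le p$. So these $p_k$ form an infinite set $E\subseteq L(F)$ that violates the condition.

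Conversely, suppose $F$ and $E$ violate the condition. Add to $W_0$ one summand of each type in $E-F$. None of these types is minimal, and each element of $L$ lies above only finitely many of them. So we again have a trim $[P,L,f]$-partition, but now $X_{L(F)}$ is unbounded.
\end{proof}

\begin{rem}
If $L$ has a finite foundation, then $L_{\min}$ is finite and $L=L(L_{\min})$, so (i) reduces to \cite[Theorem~6.1]{Apps}. If $L$ is generated as a lower set by finitely many elements, then the condition in (ii) holds by the pigeonhole principle, which gives the uniqueness in \cite[Corollary~6.4]{Apps}.
\end{rem}

We finish with a problem left open by Section~\ref{sec:general}.

\begin{question}
The least size of a poset that is not $\omega$-complete but indexes a complete partition of the Cantor set lies between $\mathfrak d$ and $\aT$. Is it always equal to $\aT$?
\end{question}

\begin{thebibliography}{99}
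\bibitem{Apps} A. B. Apps, \emph{Stone space partitions indexed by a poset}, arXiv:2104.14263.
\bibitem{AppsPrim} A. B. Apps, \emph{Partitions of primitive Boolean spaces}, arXiv:2306.01702.
\bibitem{AppsInv} A. B. Apps, \emph{Invariants for metrisable locally compact Boolean spaces}, arXiv:2502.15492.
\bibitem{BBLM} G. Bezhanishvili, N. Bezhanishvili, J. Lucero-Bryan and J. van Mill, \emph{Tree-like constructions in topology and modal logic}, Arch. Math. Logic \textbf{60} (2021), 265--299.
\bibitem{Blass} A. Blass, \emph{Combinatorial cardinal characteristics of the continuum}, Handbook of Set Theory, Springer, 2010, 395--489.
\bibitem{Brian} W. Brian, \emph{Partitioning the real line into Borel sets}, arXiv:2112.00535.
\bibitem{FZ} J. Flum and M. Ziegler, \emph{Topological Model Theory}, Lecture Notes in Math. 769, Springer, 1980.
\bibitem{Gruenhage} G. Gruenhage, \emph{Partitions of compact Hausdorff spaces}, Fund. Math. \textbf{142} (1993), 89--100.
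\bibitem{Hanf} W. Hanf, \emph{Primitive Boolean algebras}, Proc. Sympos. Pure Math. \textbf{25} (1974), 75--90.
\bibitem{Kechris} A. S. Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.
\bibitem{Miller} A. W. Miller, \emph{Covering $2^\omega$ with $\omega_1$ disjoint closed sets}, The Kleene Symposium, North-Holland, 1980, 415--421.
\bibitem{Pierce} R. S. Pierce, \emph{Compact zero-dimensional metric spaces of finite type}, Mem. Amer. Math. Soc. \textbf{130} (1972).
\end{thebibliography}
\end{document}
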